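\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\II}{\mathbb{I}}
\DeclareMathOperator{\supp}{supp}

\title{Self-regularisation of the nonparametric MLE:\\ an oracle inequality and exact asymptotics for the number of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonparametric maximum likelihood estimator (NPMLE) of a Gaussian location mixture is a basic tool of empirical Bayes analysis. It is discrete, and without any penalty it selects far fewer atoms than there are observations. The known general bounds on their number give a worst-case order of magnitude over a class of mixing distributions. We determine this number for individual mixing distributions on the line, under a tail condition that includes all compactly supported and all log-concave ones. Up to an explicit remainder, it equals the least number of components with which the true density can be approximated to statistical accuracy. The proof uses spatially localised coverings of two families of analytic functions.

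We also evaluate the resulting asymptotics. For a compactly supported mixing density the unconstrained NPMLE has $(\frac12+o_P(1))\log n/\log\log n$ atoms, which closes a gap left by Polyanskiy and Wu. For a Laplace mixing density it has $(\frac{2}{3\pi}+o_P(1))(\log n)^{3/2}$ atoms. In both cases AIC and BIC select asymptotically the same number of components as the unpenalised estimator.
\end{abstract}

\section{Introduction}

Large collections of noisy measurements are often analysed by first estimating the distribution of the quantities being measured. In the standard model one observes an independent sample $X_1,\dots,X_n$ from the density
\[ f(x)=f_G(x):=\int\varphi(x-\theta)\,G(\dd\theta), \]
where $\varphi$ is the standard normal density and $G$ is an unknown distribution on $\RR$. The NPMLE of \citet{KW56} is the maximiser $\hat G$ of the log-likelihood $\sum_i\log f_{G'}(X_i)$ over all probability measures $G'$. It is unique, and its number of atoms $\hat k$ is at most $n$ \citep{Lindsay95}.

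In practice $\hat k$ is much smaller. On numerical grounds \citet{KG19} suggested the order $\sqrt n$. \citet{PW20} then proved that there is a universal constant $C_0$ with
\begin{equation}\label{eq:PW}
\hat k\le C_0R^2\quad\text{whenever the sample lies in }[-R,R],\ R\ge1.
\end{equation}
For subgaussian $G$ this gives $\hat k=O(\log n)$. That is also the order of the \emph{statistical degree} of the subgaussian class, meaning the number of components needed to approximate its worst member to Hellinger accuracy of order $n^{-1/2}$. They called this agreement self-regularisation.

This leaves open whether the NPMLE finds the right model size for the distribution that actually generated the data. The bound \eqref{eq:PW} cannot decide this, because the squared range of the sample is always at least of order $\log n$. In particular, \citet[Section 5.3]{PW20} observed that for compactly supported $G$ the statistical degree is only $O(\log n/\log\log n)$, and asked whether the NPMLE attains this once it is constrained to the support. \citet{HSW26} recently proved the bound $O((\log n/\log\log n)^d)$, in every dimension $d$, for the NPMLE constrained to a fixed cube; they also study adaptation to finite mixtures. \citet{Jiang26} obtained polylogarithmic bounds for a randomly reweighted NPMLE. To our knowledge, the unconstrained estimator has not been shown to adapt to compact support, and no leading constant has been found, with or without a constraint, when $G$ has a density.

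Our main aim is to show that the unconstrained NPMLE adapts to the individual $G$, with leading constant one. Write $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, and let
\[ k_G(\eps):=\min\{|\supp G_0|: H(f_{G_0},f_G)\le\eps\}. \]
We will prove that $\hat k$ exceeds $k_G((\log n)^3/\sqrt n)$ by at most $O(R(\log\log n)^2)$, where $R$ is a deterministic bound on the range of the sample. The same quantity is a lower bound for $\hat k$.

The method comes from the analysis of diffusion maps by \citet{WR21}. To control an empirical Gaussian kernel operator on weight functions that depend on the sample, they cover a ball of analytic functions and take a union bound. A global covering is too large, so they use the decay of the kernel to localise to small cubes, where analyticity makes covering cheap. We face a similar obstacle. The optimality conditions say that a residual measure, whose weights depend on the sample, annihilates a space of dimension $2\hat k$, which also depends on the sample. Describing these objects globally takes about $R^2$ parameters, and so gains nothing over \eqref{eq:PW}. We instead describe them one unit interval at a time. The annihilated space then needs only about $R$ parameters, however many atoms there are. The fitted density needs about $R$ parameters beyond the $2k_G$ of a best approximation.

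Where Wormell and Reich combine their covering with a concentration inequality, we use a small-ball estimate: if $\hat k$ were too large, the sampling noise would nearly vanish on one of a small number of fixed subspaces. Anti-concentration of the optimality conditions was used earlier by \citet{PS25} to prove almost sure nondegeneracy of the NPMLE.

Our other aim is to turn this into explicit asymptotics. The order of $k_G(\eps)$ has been studied by \citet{WV10}, \citet{WY20} and \citet{MWY24}. We use their tools, moment matching and trigonometric moments, and keep track of the leading constants.

Section \ref{s:Notation} fixes notation and Section \ref{s:Main} states the results. Section \ref{s:Spaces} collects estimates on exponential polynomials, and Section \ref{s:Cover} proves the two covering theorems. In Section \ref{s:Residual} we compare the residual measure with Gaussian noise, and in Section \ref{s:Support} we combine these ingredients to count the atoms. Section \ref{s:Examples} treats specific mixing distributions.

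\section{Notation}\label{s:Notation}

\subsection{Scales and weights}

We assume throughout that $f=f_G$ satisfies the tail condition
\begin{equation}\label{eq:T}
\limsup_{x\to+\infty}\frac{f'(x)}{f(x)}<0<\liminf_{x\to-\infty}\frac{f'(x)}{f(x)}. \tag{T}
\end{equation}
This holds for compactly supported $G$, since $f'(x)/f(x)=\mathbb E[\theta\mid X=x]-x$. It holds for log-concave $G$, since $f$ is then log-concave, and it is preserved by finite mixtures. We set
\[ L=\log n,\qquad \ell=\log\log n,\qquad \eps_n=L^3/\sqrt n,\qquad R=R_n=\max\{|x|:f(x)\ge n^{-2}\}. \]
Let $F$ be the distribution function of $f$. From $f(x)\ge ce^{-x^2}$ and \eqref{eq:T} we have
\begin{equation}\label{eq:Range}
\sqrt L\le R\le CL,\qquad \min\{F,1-F\}\le Cf.
\end{equation}

For an exponent $A$, to be fixed in Section \ref{s:Residual}, define
\[ \BB=\{x:nf(x)\ge L^A\},\qquad \II=\{x:nf(x)\ge L^{-1}\}. \]
By \eqref{eq:T} these are compact intervals for large $n$, with $\BB\subset\II\subset[-R,R]$, and the two components of $\II\setminus\BB$ have length at most $C\ell$. The sample is dense in the bulk $\BB$, and with high probability it is contained in $\II$.

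Our weights are
\[ \rho=\sqrt{1+nf},\qquad \Phi(x)=\tfrac12x^2+\log\rho(x). \]
They satisfy
\begin{equation}\label{eq:Phi}
\tfrac12x^2\le\Phi(x)\le\tfrac12(x^2+R^2),\qquad \Phi''\ge\tfrac12,\qquad |\Phi'(x)|+|f'(x)/f(x)|\le C(1+|x|).
\end{equation}
For the second inequality, note that $e^{2\Phi-x^2/2}=e^{x^2/2}+nfe^{x^2/2}$ is a sum of log-convex functions. For the third, Jensen's inequality under the posterior gives $e^{(f'/f)^2/2}\le\varphi(0)/f$.

\subsection{Function spaces}

We write $\|v\|_J=\sup_J|v|$, $\|v\|_\infty=\|v\|_\RR$ and $\|v\|_{C^1(J)}=\|v\|_J+\|v'\|_J$. For a monic polynomial $\omega$ with real roots, define the real vector space
\[ V_\omega=\{e^{-\Phi}g:\ \omega(\partial)g=0\},\qquad \partial=\dd/\dd x. \]
It has dimension $\deg\omega$. By Rolle's theorem its non-zero elements have fewer than $\deg\omega$ real zeros, counted with multiplicity, so it is a Haar space. We will use Chebyshev's alternation theorem: on a compact interval, the error of best uniform approximation from an $N$-dimensional Haar space attains its norm with alternating signs at $N+1$ points \citep{KS66}.

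We call $\omega$ \emph{admissible} if its roots lie in $[-R,R]$ and $1\le\deg\omega\le5C_0R^2$.

\subsection{The residual measure}

Let $\hat f=f_{\hat G}$. The atoms $\hat\theta_1,\dots,\hat\theta_{\hat k}$ lie in the convex hull of the sample, and the optimality conditions \citep{Lindsay95} state that
\begin{equation}\label{eq:KKT}
D(\theta):=\frac1n\sum_{i=1}^n\frac{\varphi(X_i-\theta)}{\hat f(X_i)}\le1\quad(\theta\in\RR),\qquad D(\hat\theta_j)=1.
\end{equation}
Define the residual measure
\[ \tau=\rho\cdot\Big(\dd x-\sum_{i=1}^n\frac{\delta_{X_i}}{n\hat f(X_i)}\Big). \]
Then $1-D(\theta)=\varphi(\theta)\int e^{\theta x-\Phi(x)}\,\tau(\dd x)$. Each atom is a zero of this function of order at least two, so
\begin{equation}\label{eq:Orth}
\int v\,\dd\tau=0\quad\text{for all }v\in V_\omega,\text{ whenever }\omega\text{ divides }\prod_{j}(z-\hat\theta_j)^2.
\end{equation}

\subsection{Dependency of constants}

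The letters $c,C$ denote positive constants that may change between occurrences, while numbered constants are fixed. All may depend on $G$ and, unless stated otherwise, on $A$. Every assertion is made for sufficiently large $n$.

\section{Main results}\label{s:Main}

\begin{theorem}[Oracle inequality for the support size]\label{t:Oracle}
Suppose that \eqref{eq:T} holds. There is a constant $C$, depending only on $G$, such that with probability tending to one
\[ k_G(\eps_n)\ \le\ \hat k\ \le\ k_G(\eps_n)+CR_n(\log\log n)^2. \]
\end{theorem}

Since $k_G$ is non-increasing, the upper bound also holds with $k_G(cn^{-1/2})$ in place of $k_G(\eps_n)$. For subgaussian $G$ we have $R_n=O(\sqrt{\log n})$. The next theorem gives cases in which the remainder is negligible; in it, $\sim$ means that the ratio tends to one in probability.

\begin{theorem}[Exact asymptotics]\label{t:Exact}\leavevmode
\begin{enumerate}[(a)]
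\item If $G$ is subgaussian, satisfies \eqref{eq:T} and has a non-zero absolutely continuous part, then $\hat k\sim k_G(\eps_n)$.
\item If $G$ is compactly supported and has a non-zero absolutely continuous part, then
\[ \hat k\sim\frac{\log n}{2\log\log n}. \]
The corresponding upper bound holds for every compactly supported $G$.
\item If $G$ has density proportional to $e^{-|\theta|^\alpha}$ with $\alpha>2$, then
\[ \hat k\sim\frac{\alpha}{\alpha-2}\cdot\frac{\log n}{2\log\log n}. \]
\item If $G$ has density proportional to $e^{-|\theta|^\alpha}$ with $1\le\alpha<2$, then
\[ \hat k\sim\frac1\pi\Big(\int_0^1\sqrt{1-t^\alpha}\,\dd t\Big)(\log n)^{1/2+1/\alpha}. \]
\end{enumerate}
\end{theorem}

For comparison, \eqref{eq:PW} gives $O(\log n)$ in (b) and (c), and $O((\log n)^{2/\alpha})$ in (d). A further consequence is that the usual model selection criteria remove few atoms.

\begin{corollary}[Penalised likelihood]\label{c:BIC}
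Suppose that \eqref{eq:T} holds. Let $\mathcal L_k$ be the largest log-likelihood among mixtures with at most $k$ components. Let $\tilde k$ maximise $\mathcal L_k-p_n(k)$, where $p_n$ is strictly increasing and $0\le p_n(k)\le k(\log n)^{3/2}$; this includes AIC and BIC. Then $0\le\hat k-\tilde k\le CR_n(\log\log n)^2$ with probability tending to one.
\end{corollary}

These results are one-dimensional, and \eqref{eq:T} excludes tails heavier than exponential as well as some very irregular light tails. For finitely supported $G$ the remainder dominates, and Theorem \ref{t:Oracle} is informative only as an upper bound. For Gaussian $G$ part (a) applies, but we do not evaluate the constant in $k_G(\eps_n)\asymp\log n$.

The proof rests on two deterministic covering theorems. The first concerns the spaces in \eqref{eq:Orth}.

\begin{theorem}[Covering the annihilated spaces]\label{t:Spaces}
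Let $\delta\in(0,1)$. The admissible polynomials can be divided into at most $\exp\{CR\log^2(R/\delta)\}$ classes with the following property. If $\omega,\tilde\omega$ are in the same class, then they have equal degree, and for each $\tilde v\in V_{\tilde\omega}$ there is $v\in V_\omega$ with $\|v-\tilde v\|_\infty\le\delta\|\tilde v\|_\infty$.
\end{theorem}

The second concerns the fitted density. Its error is relative, which is what allows us to take $\delta$ only polylogarithmically small.

\begin{theorem}[Covering the fitted densities]\label{t:Cone}
Let $\delta\in(0,1)$ and let $G_0$ be a distribution with $k_0$ atoms. There is a family $\mathcal E$ of at most $e^{CR}$ subspaces of $C(\BB)$, each of dimension at most $2k_0+CR\log(12/\delta)$, with the following property. For every distribution $G_1$ on $[-R,R]$ there is $E\in\mathcal E$ such that
\[ \inf_{e\in E}\|u-e\|_\BB\le\delta\|u\|_\BB,\qquad u=(f_{G_1}-f_{G_0})/\rho. \]
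\end{theorem}

\section{Function space results}\label{s:Spaces}

We begin with a form of Tur\'an's inequality for exponential polynomials \citep[cf.][]{BE95}. A proof is given in Appendix \ref{a:Growth}.

\begin{proposition}\label{p:Growth}
Let $\omega$ be admissible and $\omega(\partial)g=0$. For all $x_0\in\RR$, $0<r\le R$ and $z\in\mathbb C$,
\[ |g(x_0+z)|\le(CR/r)^{\deg\omega}e^{2R|z|}\,\|g\|_{[x_0-r,x_0+r]}. \]
\end{proposition}

It has the following consequences for the weighted spaces.

\begin{proposition}\label{p:Norms}
There is a constant $C_1$ such that, for all admissible $\omega$ and $v\in V_\omega$:
\begin{enumerate}[(a)]
\item $\|v\|_{C^1(\BB)}\le L^{16}\|v\|_{L^2(\BB)}$;
\item $L^{-15}\|v\|_\infty\le\|v\|_{L^1(\RR)}\le L^2\|v\|_\infty$;
\item if $v$ vanishes to order at least $C_1R\ell^2$ at both endpoints of $\BB$, then $\|v\|_{\II\setminus\BB}\le e^{-R}\|v\|_\infty$.
\end{enumerate}
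\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:Norms}]
Write $v=e^{-\Phi}g$. Proposition \ref{p:Growth} with $r=R$, together with \eqref{eq:Phi}, gives
\begin{equation}\label{eq:Entire}
|g(z)|\le e^{CR^2+2R|z|}\|v\|_\infty\qquad(z\in\mathbb C).
\end{equation}
Hence there is a constant $K\ge1$ such that
\begin{equation}\label{eq:Tail}
|v(x)|\le e^{-x^2/4}\|v\|_\infty\qquad(|x|\ge KR).
\end{equation}

Let $J\subset[-KR,KR]$ be an interval of length $2/R$. By Proposition \ref{p:Growth}, $|g|\le e^{CR^2\log R}\|g\|_J$ on the concentric disc of radius $4/R$. The Taylor polynomial of degree $\lceil R^3\rceil$ is therefore within $\|g\|_J$ of $g$ in $C^1(J)$, and Markov's polynomial inequality gives $\|g'\|_J\le CR^7\|g\|_J$. Since $|\Phi'|\le CR$ on $J$, we also have $\|v'\|_J\le CR^7\|v\|_J$. Thus $|v|\ge\frac12\|v\|_J$ on a subinterval of length $cR^{-7}$, and so
\[ \|v\|_{C^1(J)}\le CR^{14}\|v\|_{L^1(J)}\le L^{15}\|v\|_{L^1(J)}. \]
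Covering $\BB$ by such intervals $J\subset\BB$ proves (a). Combining the same bound with \eqref{eq:Tail} proves (b).

For (c), let $x_0$ be an endpoint of $\BB$ and normalise $\|v\|_\infty=1$. On the boundary of the half-disc $\{|\zeta|<R,\ \Im\zeta>0\}$, \eqref{eq:Phi} and \eqref{eq:Entire} give
\[ \log|g(x_0+\zeta)|\le\Phi(x_0)+CR|\zeta|. \]
The function
\[ U(\zeta)=\big(1-\tfrac2\pi\arg\zeta\big)\Re\zeta+\big(2+\tfrac2\pi\log(R/|\zeta|)\big)\Im\zeta \]
is harmonic in the half-disc and is at least $|\zeta|$ on its boundary. Let $w=C\ell\ge1$ bound the lengths of the components of $\II\setminus\BB$. For $|\zeta|\le2w$ we have $U(\zeta)\le Cw\log R\le C\ell^2$. By subharmonicity and conjugation symmetry, $|g|\le e^{\Phi(x_0)+CR\ell^2}$ on the disc of radius $2w$ about $x_0$. If $g$ vanishes to order $s$ at $x_0$, the Schwarz lemma and \eqref{eq:Phi} now give $|v(x)|\le2^{-s}e^{CR\ell^2}$ for real $|x-x_0|\le w$. This proves (c).
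\end{proof}

We also need a weighted version of S.~N.~Bernstein's comparison theorem for best approximations.

\begin{lemma}\label{l:Compare}
Let $\omega$ be monic of degree $N\ge1$ with real roots. Suppose $g_1,g_2\in W^{N,\infty}(\BB)$ satisfy $|\omega(\partial)g_1|\le\omega(\partial)g_2$ almost everywhere. Then
\[ \inf_{v\in V_\omega}\|e^{-\Phi}g_1-v\|_\BB\le\|e^{-\Phi}g_2\|_\BB. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:Compare}]
After subtracting a best approximation and possibly changing sign, we may assume that $e^{-\Phi}g_1$ attains its norm with alternating signs at $N+1$ points, and is positive at the last. If the claim fails, $g_1-g_2$ has the same strict sign pattern.

Suppose that a function $y$ has strictly alternating signs at $t_0<\dots<t_j$. Applying the fundamental theorem of calculus to $e^{-\theta x}y$ shows that $(\partial-\theta)y$ has the sign of $y(t_i)$ on a subset of $(t_{i-1},t_i)$ of positive measure. Using this once for each root $\theta$ of $\omega$, we find that $\omega(\partial)(g_1-g_2)>0$ on a set of positive measure. This contradicts the hypothesis.
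\end{proof}

\section{Localised coverings}\label{s:Cover}

In the first covering we localise the roots. Near a unit interval, the corresponding factor of $\omega$ is determined to high relative accuracy by a few coefficients of an analytic function. The uniform convexity of $\Phi$ turns this into a bound on the whole line.

\begin{proof}[Proof of Theorem \ref{t:Spaces}]
Set $N=5C_0R^2$ and $\eta=c\delta/R$, with $c$ small. For each integer $a$, let $p_a$ be the monic factor of $\omega$ formed from its roots $\theta_j$ in $[a-\frac12,a+\frac12)$. At most $2R+3$ values of $a$ are relevant. On the circle $|z-a|=1$,
\[ p_a(z)=(z-a)^{\deg p_a}\exp\Big\{-\sum_{l\ge1}\frac{s_{a,l}}{l(z-a)^l}\Big\},\qquad s_{a,l}=\sum_j(\theta_j-a)^l,\qquad |s_{a,l}|\le N2^{-l}. \]
We classify $\omega$ by the integers $\deg p_a$ and $\lfloor2^ls_{a,l}/\eta\rfloor$, for all $a$ and all $l\le\lceil\log_2(N/\eta)\rceil$. The number of classes is at most $\exp\{CR\log^2(R/\delta)\}$. If $p$ and $\tilde p$ are the factors at $a$ of two polynomials in one class, the two series above differ by at most $3\eta$. Hence $|\tilde p/p-1|\le6\eta$ on the circle.

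We first replace the single factor $\tilde p$ by $p$. The real function
\[ \kappa(t)=\frac1{2\pi i}\oint_{|z-a|=1}\frac{\tilde p(z)-p(z)}{p(z)}\,e^{zt}\,\dd z \]
satisfies $|\kappa(t)|\le6\eta e^{at+|t|}$. Let $x_a$ be the point at which $\Phi'(x_a)=a$. Given $\tilde v=e^{-\Phi}\tilde g\in V_{\tilde\omega}$, define
\[ g(x)=\tilde g(x)+\int_{x_a}^x\kappa(x-s)\tilde g(s)\,\dd s. \]
We claim that $p(\partial)g=\tilde p(\partial)\tilde g$. The function $y_z(x)=\int_{x_a}^xe^{z(x-s)}\tilde g(s)\,\dd s$ solves $(\partial-z)y_z=\tilde g$. Therefore
\[ p(\partial)y_z=p(z)y_z+Q_z(\partial)\tilde g,\qquad Q_z(w)=\frac{p(w)-p(z)}{w-z}. \]
Now multiply by $(\tilde p(z)-p(z))/(2\pi i\,p(z))$ and integrate round the circle. The first term is entire in $z$ and contributes nothing. Since $\deg(\tilde p-p)<\deg p$, Hermite's interpolation formula shows that the second contributes $(\tilde p-p)(\partial)\tilde g$. This proves the claim, so $v=e^{-\Phi}g$ lies in $V_{\tilde\omega p/\tilde p}$.

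For $s$ between $x_a$ and $x$ we have $(\Phi'(s)-a)(x-s)\ge0$. By \eqref{eq:Phi} it follows that
\[ \Phi(x)-\Phi(s)-a(x-s)\ge\tfrac14(x-s)^2, \]
and consequently
\[ \|v-\tilde v\|_\infty\le6\eta\|\tilde v\|_\infty\int_0^\infty e^{t-t^2/4}\,\dd t\le C\eta\|\tilde v\|_\infty. \]
Replacing the factors one after another gives an element of $V_\omega$. The total relative error is at most $(1+C\eta)^{2R+3}-1\le\delta$.
\end{proof}

In the second covering we localise in space. We first remove the atoms of $G_0$ with a differential operator that preserves positivity.

\begin{proof}[Proof of Theorem \ref{t:Cone}]
Let $\omega_0(z)=\prod_{\theta\in\supp G_0}(z-\theta)^2$. We have $u=e^{-\Phi}g$, where $g(x)=\int e^{\theta x}\varphi(\theta)\,(G_1-G_0)(\dd\theta)$. Thus
\[ Y(x):=\omega_0(\partial)g(x)=\int e^{\theta x}\,\nu(\dd\theta),\qquad \nu=\omega_0\,\varphi\,G_1\ge0. \]
If $\nu=0$ then $u\in V_{\omega_0}$, which will be contained in each of our subspaces. Otherwise $\log Y$ is convex, with derivative in $[-R,R]$. The integers $c_b=\lfloor(\log Y)'(b)\rfloor$, for integer $|b|\le R+3$, form a non-decreasing sequence. There are at most $e^{CR}$ such sequences.

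Let $x\in\BB\cap[b,b+1)$. For any real $t$, convexity gives
\begin{align*}
\int_{\theta>t}e^{\theta x}\,\dd\nu&\le e^{-t}Y(x+1)\le e^{c_{b+2}+1-t}Y(x),\\
\int_{\theta<t}e^{\theta x}\,\dd\nu&\le e^{t}Y(x-1)\le e^{t-c_{b-1}}Y(x).
\end{align*}
Put $M_b=c_{b+2}-c_{b-1}+\log(12/\delta)$. Discarding those $\theta$ with $|\theta-c_b|>M_b$ then changes $Y(x)$ by at most $\frac12\delta Y(x)$. For the remaining $\theta$, replace the factor $e^{(\theta-c_b)(x-b)}$ of $e^{\theta x}$ by the first $d_b=\lceil10M_b\rceil$ terms of its Taylor series. The relative error is at most
\[ e^{M_b}M_b^{d_b}/d_b!\le e^{-M_b}\le\tfrac12\delta. \]

We obtain a function $\tilde Y$ with $|Y-\tilde Y|\le\delta Y$ on $\BB$. On each $[b,b+1)$ it is $e^{c_bx}$ times a polynomial of degree less than $d_b$. The functions of this form make up a vector space $\mathcal Y$ that depends only on $(c_b)$. Since the differences $c_{b+2}-c_{b-1}$ telescope,
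\[ \dim\mathcal Y\le\sum_bd_b\le CR\log(12/\delta). \]
Define
\[ E=\{e^{-\Phi}\tilde g:\ \tilde g\in W^{2k_0,\infty}(\BB),\ \omega_0(\partial)\tilde g\in\mathcal Y\}. \]
This space contains $V_{\omega_0}$ and has dimension at most $2k_0+\dim\mathcal Y$. To finish, choose $\tilde g$ with $\omega_0(\partial)\tilde g=\tilde Y$ and apply Lemma \ref{l:Compare} to $g_1=g-\tilde g$ and $g_2=\delta g$.
\end{proof}

\section{Approximation of the residual measure}\label{s:Residual}

We need only a crude Hellinger rate. Sharper ones are known \citep{GvdV01,Zhang09}, and the proof below is the standard argument of those papers.

\begin{lemma}\label{l:Hellinger}
With probability tending to one the sample lies in $\II$, and every Gaussian location mixture $f_1$ with $\sum_i\log(f_1/f)(X_i)\ge-L^4$ satisfies $H(f_1,f)\le\eps_n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:Hellinger}]
By \eqref{eq:Range}, $n\int_{\II^c}f\le C/L$, which gives the first claim. Every mixture is entire, with $|f_1(z)|\le e^{(\Im z)^2/2}$. Rounding $CL$ Taylor coefficients on each unit interval therefore divides the mixtures into at most $e^{CRL^2}$ cells, each of uniform diameter at most $n^{-3}$ on $[-R,R]$.

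From each cell containing a mixture at Hellinger distance more than $\eps_n$ from $f$, choose such a mixture $f_1$. Then
\[ \mathbb E\prod_i\Big(\frac{f_1+n^{-3}}f\,\mathbf 1_{[-R,R]}\Big)^{1/2}(X_i)\le\big(1-\tfrac12\eps_n^2+\sqrt{2Rn^{-3}}\big)^n\le e^{1-L^6/2}. \]
Markov's inequality and a union bound over the cells prove the second claim.
\end{proof}

Analyticity converts this into a pointwise bound. We will use the elementary inequality
\begin{equation}\label{eq:LocalL1}
\int_J|f_1-f|\le2H(f_1,f)\Big(\int_Jf\Big)^{1/2}+H^2(f_1,f).
\end{equation}

\begin{lemma}\label{l:Pointwise}
If $f_1$ is a Gaussian location mixture with $H(f_1,f)\le\eps_n$, then on $[-R,R]$
\[ n\big(|f_1-f|+|f_1'-f'|\big)\le L^{13}\rho. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:Pointwise}]
Let $J=[x,x+1/R]$. By \eqref{eq:Phi}, $f\le Cf(x)$ on $J$, so \eqref{eq:LocalL1} gives $\int_J|f_1-f|\le CL^6\rho(x)/n$. The function $f_1-f$ is bounded by an absolute constant on the unit disc about $x$. Its Taylor polynomial $P$ of degree $\lceil L\rceil$ is therefore within $1/n$ of it in $C^1(J)$. Markov's polynomial inequality gives $\|P'\|_J\le CL^2R\|P\|_J$, and hence $\|P\|_J\le CL^2R\|P\|_{L^1(J)}$. The claim follows because $R\le CL$.
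\end{proof}

Let $F_n$ be the empirical distribution function and $\Delta=n(F_n-F)$. By the theorem of \citet{KMT75}, the sample can be realised together with a standard Brownian bridge $\beta$ so that $\|\Delta-\sqrt n\,\beta\circ F\|_\infty=O_P(L)$. Define
\[ h=\frac{n(\hat f-f)}\rho,\qquad Z(v)=\int_\BB\frac{v\rho}{\sqrt n\,f}\,\dd(\beta\circ F)\quad(v\in C^1(\BB)), \]
where the integral is interpreted by parts. Then $Z$ is a centred linear Gaussian process, with
\begin{equation}\label{eq:Var}
\operatorname{Var}Z(v)=\int_\BB\frac{v^2\rho^2}{nf}\ge\|v\|_{L^2(\BB)}^2\qquad\text{whenever }\int_\BB v\rho=0.
\end{equation}

\begin{proposition}\label{p:Residual}
The exponent $A$ and a constant $C_2$ can be chosen so that, on an event $\mathcal A_n$ with probability tending to one, the conclusions of Lemma \ref{l:Hellinger} hold and:
\begin{enumerate}[(a)]
\item for all $v\in C^1(\BB)$,
\[ \Big|\int_\BB v\,\dd\tau-\int_\BB vh+Z(v)\Big|\le L^{-18}\|v\|_{C^1(\BB)}; \]
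\item $|\tau|(\II\setminus\BB)\le L^{C_2}$;
\item for all admissible $\omega$ and $v\in V_\omega$,
\[ \Big|\int_\II v\,\dd\tau\Big|\le L^{C_2}\|v\|_\II,\qquad\Big|\int_\RR v\,\dd\tau\Big|\le L^{C_2}\|v\|_\infty. \]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:Residual}]
Let $\mathcal A_n$ be the event on which the conclusions of Lemma \ref{l:Hellinger} hold, at most $L^{A+1}$ observations lie outside $\BB$, and
\begin{equation}\label{eq:KMT}
\|\Delta-\sqrt n\,\beta\circ F\|_\infty\le L^2,\qquad |\beta\circ F|\le L\sqrt f\ \text{ on }\BB.
\end{equation}
By \eqref{eq:Range}, the expected number of observations outside $\BB$ is at most $CL^A$. With $s=\min\{t,1-t\}$, the supremum of $|\beta(t)|/\sqrt{s\log(e/s)}$ is almost surely finite. Together with \eqref{eq:Range}, this shows that $\mathbb P(\mathcal A_n)\to1$. On $\mathcal A_n$ we also have $|\Delta|\le2L^2\sqrt{nf}$ on $\BB$.

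In this paragraph the exponents $C$ do not depend on $A$. Set $q=f/\hat f-1$. If $A\ge30$, then Lemma \ref{l:Pointwise} and \eqref{eq:Phi} show that on $\BB$
\[ \tfrac12\le\hat f/f\le2,\qquad |h|\le L^{13},\qquad |q|+|q'|\le L^C(nf)^{-1/2}. \]
From the definition of $\tau$,
\[ \tau=h\,(1+q)\Big(1+\frac1{nf}\Big)\dd x-\frac\rho{nf}\,\dd\Delta-\frac{\rho q}{nf}\,\dd\Delta. \]
We integrate $v$ over $\BB$ against these three terms, using $nf\ge L^A$. The density of the first differs from $h$ by at most $L^{C-A/2}$. In the second, $\rho/(nf)$ and its derivative are at most $L^{C-A/2}$. Integration by parts and \eqref{eq:KMT} therefore let us replace $\Delta$ by $\sqrt n\,\beta\circ F$, with error at most $L^{C-A/2}\|v\|_{C^1(\BB)}$. In the third, $\rho q/(nf)$ and its derivative are at most $L^C/(nf)$. Integration by parts and the bound on $\Delta$ show that this term contributes at most $L^{C-A/2}\|v\|_{C^1(\BB)}$. Fixing $A$ large enough proves (a).

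The inequality $D(X_i)\le1$ in \eqref{eq:KKT} implies that $n\hat f(X_i)\ge\varphi(0)$. Outside $\BB$ we have $\rho\le2L^{A/2}$, and there are at most $L^{A+1}$ observations. This proves (b).

Integration by parts and \eqref{eq:KMT} also give $|Z(v)|\le L^C\|v\|_{C^1(\BB)}$. The first bound in (c) now follows from (a), (b) and Proposition \ref{p:Norms}(a). Outside $\II$ we have $\tau=\rho\,\dd x$ with $\rho\le2$, so the second follows from Proposition \ref{p:Norms}(b).
\end{proof}

A function concentrated outside $\II$ would not see the noise $Z$. The next lemma rules out such functions, using the positivity of $\tau$ there.

\begin{lemma}\label{l:Confined}
There is a constant $C_3$ such that the following holds on $\mathcal A_n$. If $\omega$ is admissible of odd degree $m\ge3$ and $\tau$ annihilates $V_\omega$, then
\begin{equation}\label{eq:Confined}
\|v\|_\infty\le L^{C_3}\|v\|_\II\qquad\text{for all }v\in V_\omega.
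\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:Confined}]
Removing one root of $\omega$ gives a Haar subspace of $V_\omega$ of dimension $m-1$. The alternation theorem then provides $v_*\in V_\omega$ and points $t_1<\dots<t_m$ in $\II$ with $\|v_*\|_\II=1$ and $v_*(t_j)=(-1)^{j-1}$.

Let $l_1,\dots,l_m$ be the Lagrange basis of $V_\omega$ for these points. The zeros of $l_j$ are exactly the $t_i$ with $i\ne j$, and they are simple. Since $m$ is odd, $l_j$ has sign $(-1)^{j-1}$ on both components of $\II^c$. On $\II^c$ we therefore have $v_*=\sum_j|l_j|$, and so $|v|\le\|v\|_\II\,v_*$ for every $v\in V_\omega$. As $\rho\ge1$ and $\int v_*\,\dd\tau=0$,
\[ \int_{\II^c}|v|\le\|v\|_\II\int_{\II^c}v_*\,\dd\tau=-\|v\|_\II\int_\II v_*\,\dd\tau\le L^{C_2}\|v\|_\II. \]
Proposition \ref{p:Norms}(b) completes the proof.
\end{proof}

We call $\omega$ \emph{confined} if \eqref{eq:Confined} holds. This property does not depend on the sample.

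\section{Bounds on the support size}\label{s:Support}

We can now put the two coverings together with the Gaussian approximation.

\begin{proof}[Proof of Theorem \ref{t:Oracle}]
Set $k_0=k_G(\eps_n)$. On $\mathcal A_n$ we have $H(\hat f,f)\le\eps_n$, so $k_0\le\hat k$. This is the lower bound. Since $k_0$ is deterministic, it also shows by \eqref{eq:PW} that $k_0\le C_0R^2$.

Fix $G_0$ with $k_0$ atoms such that $f_0=f_{G_0}$ satisfies $H(f_0,f)\le\eps_n$. Let
\[ \delta=L^{-C_2-C_3-40},\qquad s=\lceil(C_1+1)R\ell^2\rceil,\qquad m=2k_0+4s+1. \]
Then $2m\le5C_0R^2$ for large $n$. We will show that $\mathbb P(2\hat k\ge m)\to0$.

\emph{A deterministic family of subspaces.} From each class in Theorem \ref{t:Spaces} that contains a confined polynomial of degree $m$, choose one such polynomial $\tilde\omega$. Let $\mathcal E$ be the family in Theorem \ref{t:Cone}. For each pair $(\tilde\omega,E)$ with $E\in\mathcal E$, let $W(\tilde\omega,E)$ consist of those $v\in V_{\tilde\omega}$ such that
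\begin{enumerate}[(i)]
\item $v$ vanishes to order at least $s$ at both endpoints of $\BB$;
\item $v$ is orthogonal in $L^2(\BB)$ to $E$, to $(f_0-f)/\rho$ and to $\rho$;
\item $\int_{\II^c}v\rho=0$.
\end{enumerate}
Since $\log(R/\delta)\le C\ell$, there are at most $e^{CR\ell^2}$ of these subspaces. Each satisfies
\[ \dim W\ge m-2s-(2k_0+CR\ell)-3\ge s. \]
By (i) and Proposition \ref{p:Norms}(c), every $v\in W$ has $\|v\|_{\II\setminus\BB}\le e^{-R}\|v\|_\infty$. Here $e^{-R}\le e^{-\sqrt L}$ is smaller than any fixed power of $1/L$. Because $\tilde\omega$ is confined, it follows that
\begin{equation}\label{eq:Bulk}
\|v\|_\infty\le L^{C_3}\|v\|_\BB\qquad(v\in W).
\end{equation}

\emph{Too many atoms force the noise to be small.} Suppose that $\mathcal A_n$ occurs and $2\hat k\ge m$. Choose a monic divisor $\omega$ of $\prod_j(z-\hat\theta_j)^2$ of degree $m$. It is admissible, and $\tau$ annihilates $V_\omega$ by \eqref{eq:Orth}. By Lemma \ref{l:Confined} it is confined, so its class has a representative $\tilde\omega$. Let $E$ be the subspace that Theorem \ref{t:Cone} assigns to $G_1=\hat G$, and take $v\in W(\tilde\omega,E)$.

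By Theorem \ref{t:Spaces} there is $v_1\in V_\omega$ with $\|v-v_1\|_\infty\le\delta\|v\|_\infty$. The difference lies in $V_{\omega\tilde\omega}$, and $\omega\tilde\omega$ is admissible. Proposition \ref{p:Residual}(c) gives
\[ \Big|\int v\,\dd\tau\Big|=\Big|\int(v-v_1)\,\dd\tau\Big|\le L^{C_2}\delta\|v\|_\infty. \]
By (iii), $\II^c$ contributes nothing to $\int v\,\dd\tau$. Using Proposition \ref{p:Residual}(b) on $\II\setminus\BB$, we deduce that
\[ \Big|\int_\BB v\,\dd\tau\Big|\le L^{C_2}(\delta+e^{-R})\|v\|_\infty. \]

Next write $h=n(\hat f-f_0)/\rho+n(f_0-f)/\rho$. By Lemma \ref{l:Pointwise} the first term has norm at most $2L^{13}$ on $\BB$, so it is within $2L^{13}\delta$ of $E$. Condition (ii) therefore gives
\[ \Big|\int_\BB vh\Big|\le4RL^{13}\delta\|v\|_\infty. \]
We insert the last two bounds into Proposition \ref{p:Residual}(a), and then use \eqref{eq:Bulk} and Proposition \ref{p:Norms}(a). The result is
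\begin{equation}\label{eq:Small}
|Z(v)|\le2L^{-18}\|v\|_{C^1(\BB)}\le L^{-1}\|v\|_{L^2(\BB)}\qquad\text{for all }v\in W(\tilde\omega,E).
\end{equation}

\emph{The union bound.} Fix one of the subspaces $W$. By (ii) and \eqref{eq:Var}, the covariance of $Z$ is an inner product on $W$ that dominates that of $L^2(\BB)$. Choose $v_1,\dots,v_s\in W$ orthonormal for this covariance. The $Z(v_j)$ are independent standard normal variables, and \eqref{eq:Small} forces each to lie in $[-1/L,1/L]$. This has probability at most $L^{-s}$. Hence
\[ \mathbb P(2\hat k\ge m)\le\mathbb P(\mathcal A_n^c)+\exp\{CR\ell^2-R\ell^3\}\to0. \]
Thus $\hat k\le k_0+2s$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:BIC}]
Since $\mathcal L_k$ is constant for $k\ge\hat k$, we have $\tilde k\le\hat k$. On $\mathcal A_n$, \eqref{eq:PW} gives $p_n(\hat k)\le L^4$. Therefore
\[ \mathcal L_{\tilde k}\ge\mathcal L_{\hat k}-L^4\ge\sum_i\log f(X_i)-L^4. \]
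By Lemma \ref{l:Hellinger}, $\tilde k\ge k_G(\eps_n)$, and Theorem \ref{t:Oracle} gives the result.
\end{proof}

\begin{remark}
Theorem \ref{t:Oracle}, and hence Theorem \ref{t:Exact}(b), also holds for the NPMLE constrained to a fixed compact interval $\Theta\supset\supp G$. Only two steps change. First, \eqref{eq:Orth} is used just for the atoms interior to $\Theta$, which omits at most two. Second, the lower bound on $\hat f$ in the proof of Proposition \ref{p:Residual}(b) now comes from $|(\log(\hat f/f))'|\le|\Theta|$. Together with $\hat f\ge f/2$ on $\BB$, this gives $n\hat f\ge L^{-C}$ on $\II$. We thus obtain the sharp constant in the one-dimensional bound of \citet{HSW26}.
\end{remark}

\section{Results for specific mixing distributions}\label{s:Examples}

In parts (a)--(c) of Theorem \ref{t:Exact} we have $R=O(\sqrt L)$, and in part (d) we have $R=O(L^{1/\alpha})$. The remainder in Theorem \ref{t:Oracle} is thus $o(L/\ell)$ and $o(L^{1/2+1/\alpha})$ respectively, and it remains to estimate $k_G(\eps_n)$. The moment comparison below is that of \citet{WY20}. The use of trigonometric moments for lower bounds follows \citet{MWY24}.

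\begin{proof}[Proof of Theorem \ref{t:Exact}(a)--(c)]
For parts (a) and (b) we interpret $2/\alpha$ as zero. Let $k=\lfloor tL/\ell\rfloor$ for a fixed $t>0$.

\emph{Upper bound.} Suppose $G_1$ has mean zero and is supported in $[-M,M]$. Gauss quadrature gives a distribution $G_0$ on $[-M,M]$ with at most $k$ atoms and the same moments up to order $2k-1$. Jensen's inequality gives $f_{G_1}\ge e^{-M^2/2}\varphi$. Expanding in Hermite polynomials, we find for $k\ge eM^2$ that
\[ H^2(f_{G_0},f_{G_1})\le e^{M^2/2}\int\frac{(f_{G_0}-f_{G_1})^2}\varphi\le e^{M^2/2}\sum_{j\ge2k}\frac{4M^{2j}}{j!}\le8e^{M^2/2}\Big(\frac{eM^2}{2k}\Big)^{2k}. \]
In (b) we translate and take $G_1=G$, with $M$ fixed. In (c) we take $M=(2L)^{1/\alpha}$ and let $G_1$ be $G$ conditioned on $[-M,M]$, so that $H(f_{G_1},f)\le C/n$. In both cases the bound above is $n^{-2t(1-2/\alpha)+o(1)}$. Hence $k_G(\eps_n)\le k$ whenever $t(1-2/\alpha)>\frac12$.

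\emph{Lower bound.} Let $S$ be a set on which $G$ dominates $\gamma$ times Lebesgue measure. In (a) and (b) we take a fixed bounded $S$ of positive measure and a fixed $\gamma>0$. In (c) we take $S=[-k^{1/\alpha},k^{1/\alpha}]$ and $\gamma=ce^{-k}$. Given $G_0$ supported on $\theta_1,\dots,\theta_k$, put
\[ T(\theta)=\prod_{j=1}^k\big|e^{i\theta/\sqrt k}-e^{i\theta_j/\sqrt k}\big|^2. \]
The frequencies of $T$ are at most $\sqrt k$, and its coefficients have absolute sum at most $4^k$. Moreover $|\int e^{i\xi\theta}\,\dd(G-G_0)|\le2e^{\xi^2/2}H(f_{G_0},f)$. Since $T$ vanishes on $\supp G_0$,
\[ \int T\,\dd G\le C^kH(f_{G_0},f). \]

The $j$th factor of $T$ is at least $4d_j(\theta)^2/(\pi^2k)$, where $d_j$ is the distance to $\theta_j+2\pi\sqrt k\,\mathbb Z$. The set $S$ lies within one period, so $|\{\theta\in S:d_j(\theta)\le y\}|\le2y$. The mean of $\log d_j$ over $S$ is therefore at least $\log(|S|/2)-1$. Jensen's inequality now gives
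\[ H(f_{G_0},f)\ge\gamma|S|\,(c|S|^2/k)^k=n^{-t(1-2/\alpha)+o(1)}. \]
Hence $k_G(\eps_n)>k$ whenever $t(1-2/\alpha)<\frac12$. This proves (b) and (c). It also shows that $k_G(\eps_n)\ge cL/\ell$ in (a), which suffices for that part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Exact}(d)]
Let $r=L^{1/\alpha}$ and $b=\ell^2\sqrt L$, and choose $\lambda=(1+o(1))\ell^3\sqrt L$ so that $2r/\lambda$ is an integer. Then $b\ll\lambda\ll r$. We must show that
\begin{equation}\label{eq:Weyl}
k_G(\eps_n)=\frac{1+o(1)}{2\pi}\int_{-r}^r\sqrt{L-|x|^\alpha}\,\dd x.
\end{equation}
For an interval $J\subset[-r,r]$ of length $\lambda$ with centre $x_J$, let $J^+$ be its $b$-neighbourhood and set $N_J=ne^{-|x_J|^\alpha}\ge1$. On $J^+$, both $f$ and the density of $G$ equal $n^{o(1)}N_J/n$, uniformly in $J$. We call a quantity negligible if it is smaller than every fixed power of $1/n$. Fix a small $\eta>0$.

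\emph{Upper bound.} Tile $[-r,r]$ by such intervals. Set
\[ P=\lambda+2b,\qquad \xi_J^2=\log N_J+\eta L,\qquad k_J=\lceil P\xi_J/2\pi\rceil. \]
The trigonometric polynomials of period $P$ and degree at most $k_J$ form a Haar space of dimension $2k_J+1$ on $J$. By the Markov--Krein theorem \citep[Chapter II]{KS66}, there is a positive measure $G_J$ on $J$ with at most $k_J+1$ atoms that gives them the same integrals as $G|_J$.

Let $u_J=\varphi*(G_J-G|_J)$. Poisson summation bounds its $P$-periodisation by $CG(J)e^{-\xi_J^2/2}$. On $J^+$ the non-zero translates in this periodisation have negligible sum, so
\[ |u_J|\le n^{-\eta/2+o(1)}\sqrt{f/n}\qquad\text{on }J^+. \]
Off $J^+$, the supremum and the integral of $|u_J|$ are negligible. With $u=\sum_Ju_J$ we obtain
\[ H^2(f+u,f)\le\int\min\{u^2/f,|u|\}\le n^{-1-\eta+o(1)}. \]
The mass of $G$ outside $[-r,r]$ is at most $C/n$, and moving it to the origin costs at most $C/\sqrt n$ in Hellinger distance. Therefore $k_G(\eps_n)\le1+\sum_J(k_J+1)$. This is a Riemann sum, and letting $\eta\to0$ after $n\to\infty$ gives the upper bound in \eqref{eq:Weyl}.

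\emph{Lower bound.} Let $G_0$ be finitely supported with $H(f_{G_0},f)\le\eps_n$. Take $J$ with $\log N_J\ge2\eta L$, and now set
\[ \xi_J^2=\log N_J-\eta L,\qquad k=\lfloor\lambda\xi_J/2\pi\rfloor. \]
Write $\varphi_\sigma$ for the $N(0,\sigma^2)$ density. Let $\chi=\mathbf 1_J*\varphi_\ell$ and $\sigma^2=\ell^2-1$. Completing the square shows that $e^{i\xi\theta}\varphi_\ell(\theta-t)$ is the convolution of $\varphi$ with a function of modulus $e^{\ell^2\xi^2/2\sigma^2}\varphi_\sigma(\cdot-t)$. For $|\xi|\le\xi_J$, \eqref{eq:LocalL1} then yields
\begin{equation}\label{eq:Gabor}
\Big|\int\chi(\theta)e^{i\xi\theta}\,\dd(G-G_0)\Big|\le n^{o(1)}e^{\xi_J^2/2}\int(\mathbf 1_J*\varphi_\sigma)|f-f_{G_0}|\le n^{-\eta/2+o(1)}N_J/n.
\end{equation}

Suppose that $G_0$ has at most $k$ atoms in $J^+$. Then some $Q(\theta)=\sum_{j=0}^ka_je^{2\pi ij\theta/\lambda}$ with $\sum_j|a_j|^2=1$ vanishes at all of them, and $\int\chi|Q|^2\,\dd G_0$ is negligible. On the other hand $\chi\ge\frac13$ on $J$, so $\int\chi|Q|^2\,\dd G\ge n^{o(1)}N_J/n$. The frequencies of $|Q|^2$ are at most $\xi_J$, and its coefficients have absolute sum at most $k+1=n^{o(1)}$. This contradicts \eqref{eq:Gabor}.

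Hence $J^+$ contains more than $\lambda\xi_J/2\pi$ atoms. Summing over intervals $J$ separated by gaps of length $3b$, and letting $\eta\to0$ after $n\to\infty$, completes the proof of \eqref{eq:Weyl}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p:Growth}}\label{a:Growth}

\begin{proof}[Proof of Proposition \ref{p:Growth}]
The equation $\omega(\partial)g=0$ is translation invariant, so we may take $x_0=0$. Let $\theta_1,\dots,\theta_N$ be the roots of $\omega$. Put $a_j=R^{-j}g^{(j)}(0)$ and $M=\max_{j<N}|a_j|$. The differential equation says that
\[ \prod_{i=1}^N(1-\theta_it/R)\cdot\sum_{j\ge0}a_jt^j \]
is a polynomial in $t$ of degree less than $N$. Its coefficients are at most $2^NM$ in modulus. Cauchy's estimate on $|t|=\frac12$ gives $|a_j|\le2\cdot4^N2^jM$, and so
\begin{equation}\label{eq:AppGrowth}
|g(z)|\le2\cdot4^NMe^{2R|z|}.
\end{equation}

It remains to bound $M$. Let $P$ be the Taylor polynomial of $g$ of degree $d=\lceil KR^2\rceil$, with $K$ a large constant. The bound on $a_j$ gives
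\[ \|g-P\|_{[-r,r]}\le4^{N+1}(2eRr/d)^dM. \]
V.~A.~Markov's coefficient inequality states that $|P^{(j)}(0)|\le(d/r)^j\|P\|_{[-r,r]}$. Therefore
\[ M\le\Big(\frac d{Rr}\Big)^N\|g\|_{[-r,r]}+4(8e)^N\Big(\frac{2eRr}d\Big)^{d-N}M. \]
Since $r\le R$ and $N\le5C_0R^2$, the last term is at most $M/2$ when $K$ is large enough. Thus $M\le(CR/r)^N\|g\|_{[-r,r]}$, and \eqref{eq:AppGrowth} gives the claim.
\end{proof}

\end{document}
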